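\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\smin}{\underline{\sigma}}
\newcommand{\smax}{\overline{\sigma}}
\DeclareMathOperator{\sgn}{sgn}

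\title{Online balancing of non exchangeable systems:\\ mean-field limit and the third moment threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online signing of $\lfloor nT\rfloor$ random vectors of $\R^n$. Their entries are independent copies of a standardized variable $\zeta$, multiplied by a profile that depends on the coordinate and on the arrival time. We associate with the profile a mean-field control problem for non exchangeable diffusions, coupled by a constraint on the collection of laws of their controls. We prove that the optimal expected sup norm of the signed sum, divided by $\sqrt n$, converges to the value of this problem if and only if $t^3\P(|\zeta|>t)\to0$, and that it stays bounded if and only if $t^3\P(|\zeta|>t)$ does. For a constant profile, this identifies exactly the laws for which the universality conjecture of Fiedler, Jackson, Lacker and Niles-Weed holds. The best earlier result, due to Jo and Lee, requires a finite fourth moment. We also show that for tails of index $p\in(2,3)$ the optimal norm is of order $n^{1/(p-1)}$.
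\end{abstract}

\section{Introduction}

Splitting a stream of items into two groups, so that many features are balanced at once, is a basic problem of discrepancy theory. It is connected with experimental design, scheduling and the binary perceptron. In its stochastic online version, the columns $A_1,\dots,A_m$ of an $n\times m$ random matrix are revealed one at a time. Each must receive a sign $\eps_k$ before the next one is shown, and the quantity of interest is
\begin{equation}\label{defD}
D_n=\inf_{\eps}\ \E\Big|\sum_{k=1}^m\eps_kA_k\Big|_\infty .
\end{equation}
In the standard model $m=\lfloor nT\rfloor$ and the entries are $\zeta_{ik}/\sqrt n$, where the $\zeta_{ik}$ are independent copies of a variable $\zeta$ with mean zero and variance one.

Bansal and Spencer \cite{BS} showed that $D_n$ is bounded for Rademacher entries. Bounds on the order of magnitude for other inputs include \cite{Wen} for sub-exponential entries and \cite{AT} for sparse binary vectors. Fiedler, Jackson, Lacker and Niles-Weed \cite{FJLN} found the exact limit of $D_n$ for Gaussian entries. It is the value of a mean-field control problem: steer a Brownian motion into the shortest symmetric interval at time $T$, with a drift whose $L^2$ norm never exceeds $\sqrt{2/\pi}$. They proved the corresponding lower bound under a finite fourth moment, and conjectured that the limit persists for a broad class of laws. Jo and Lee \cite{JL} recently confirmed this for all laws with a finite fourth moment, by a coupling and a truncation. They deduced that the online threshold of the symmetric binary perceptron (see \cite{GKPX}) is the same for all these laws.

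Two questions remain. The first is for which laws the conjecture is true. The fourth moment is the natural boundary for truncation: if $t^4\P(|\zeta|>t)\to\infty$, the largest entry of the matrix diverges, and so does the largest partial sum of any signing. The second is what replaces the limit when the rows are not exchangeable, for instance when features and items fall into classes with different variances. We give row $i$ a label $u_i$ in a space $U$ and take
\[
A_{ik}=\sigma(u_i,k/n)\,\zeta_{ik}/\sqrt n .
\]
If the labels are asymptotically distributed according to $\lambda$, one expects the row with label $u$ to follow a controlled diffusion
\begin{equation}\label{introX}
\d X^u_t=\sigma(u,t)\big(\alpha^u_t\,\d t+\d W^u_t\big),\qquad X_0^u=0 .
\end{equation}
One sign has to serve all the rows, which limits the total drift available:
\begin{equation}\label{introC}
\int_U\E|\alpha^u_t|^2\,\lambda(\d u)\le\frac2\pi .
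\end{equation}
Let $V$ be the infimum of the $\kappa$ for which one can achieve $|X^u_T|\le\kappa$ almost surely, for $\lambda$-almost every $u$, under \eqref{introC}.

\paragraph{Our work and contributions.}
We answer both questions, for piecewise continuous profiles that do not vanish near the final time. Set
\begin{equation}\label{deftheta}
\theta=\limsup_{t\to\infty}\ t^3\,\P(|\zeta|>t)\in[0,\infty].
\end{equation}
Our main result, Theorem \ref{thmmain}, says that for every $\zeta$ with mean zero and variance one,
\[
D_n\to V\iff\theta=0,\qquad\qquad \sup_nD_n<\infty\iff\theta<\infty .
\]
In particular a finite third moment is enough. For a constant profile $V$ is the limit of \cite{FJLN}, so the theorem extends the universality result of \cite{JL} to its exact range of validity. For other profiles the limit is, to our knowledge, new even for Gaussian entries. When the tail of $\zeta$ has index $p\in(2,3)$ and the profile is bounded away from zero, we show that $D_n$ is of order $n^{1/(p-1)-1/2}$ (Theorem \ref{thmheavy}).

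The exponent three has a simple explanation. By devoting the signs to one row, we can cancel an entry of order one in about $\sqrt n$ steps. So a large entry is harmless unless it lies in the last $O(\sqrt n)$ columns, which contain $O(n^{3/2})$ entries. To use this, we must cancel all earlier large entries while keeping every other row in place. We store them in a vector-valued queue, served at a fixed Euclidean speed. The third moment then enters through Kingman's bound \cite{Kin} on the mean workload.

We formulate the limit problem with the approach of De Crescenzo, Fuhrman, Kharroubi and Pham \cite{DFKP} to non exchangeable mean-field control. A continuum of independent processes cannot be handled as a jointly measurable object, so their approach takes the collection of laws, indexed by the label, as the state, and shows that the value depends on these laws only. As in their work, we can realize all the labels on one probability space. Our limit problem is convex, and we show that a little time and a little drift can be given up at a small cost. The spare drift is what allows us to implement a control with signs, and the spare time is what we use to correct the exceptional rows.

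Several other ingredients have precedents. The compactness argument for the lower bound adapts that of \cite{FJLN}, itself inspired by \cite{Lac}. The projection on the Brownian filtration and the use of conditioned Brownian motion also appear in \cite{FJLN}. Treating the label as a random variable follows \cite{LS}. The potential in Lemma \ref{lemtrack} is of the type introduced in \cite{BS}, and we adapt it to moving targets.

\paragraph{Outline.}
Section \ref{secsetup} defines the two optimization problems. Section \ref{seclaw} proves law invariance and the stability of the value. Section \ref{secrow} describes a typical row under an arbitrary signing and derives the lower bound. The signs are constructed in Section \ref{secsigns}, and the main theorems are proved in Section \ref{secmain}. Appendix \ref{approw} contains the compactness argument, and Appendix \ref{appaux} states the classical results that we use.

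\paragraph{Notations.}
\begin{itemize}
\item For $x\in\R^n$, $|x|$ is the Euclidean norm, $|x|_\infty$ the sup norm, and $\|x\|_n=|x|/\sqrt n$. We write $\Pi_l$ for the projection onto $[-l,l]$, applied coordinatewise to vectors.
\item $\P_\xi$ is the law of a random variable $\xi$. The letter $G$ denotes a standard Gaussian variable, and $c_*=\E|G|=\sqrt{2/\pi}$. We set $\sgn0=1$.
\item $C$ denotes a finite constant, independent of $n$, that may change from line to line.
\end{itemize}

\section{The balancing problem and the non exchangeable control problem}\label{secsetup}

\subsection{Preliminaries}

We fix $T>0$. The following assumption is in force throughout.

\begin{Assumption}\label{ass}
\begin{enumerate}
\item[(i)] $U$ is a compact metric space. For each $n$ we are given labels $u_1,\dots,u_n\in U$, which may depend on $n$, and $\frac1n\sum_i\delta_{u_i}$ converges weakly to a probability measure $\lambda$.
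\item[(ii)] The profile $\sigma:U\times(0,T]\to[0,\smax]$ is uniformly continuous on each $U\times(T_{j-1},T_j]$, for some $0=T_0<\dots<T_R=T$. With $T_*=T_{R-1}$, we have $\sigma\ge\smin>0$ on $U\times(T_*,T]$.
\item[(iii)] The $\zeta_{ik}$ are independent copies of $\zeta$, with $\E\zeta=0$ and $\E\zeta^2=1$.
\end{enumerate}
\end{Assumption}

This covers positive continuous profiles on $[0,1]\times[0,T]$, and block profiles, for which $U$ is finite. The standard model corresponds to a single label and $\sigma\equiv1$.

\subsection{Online signings}

Set $m=\lfloor nT\rfloor$, $\sigma_{ik}=\sigma(u_i,k/n)$, $A_{ik}=\sigma_{ik}\zeta_{ik}/\sqrt n$ and $A_k=(A_{ik})_{i\le n}$. Let $G_1,G_2,\dots$ be independent standard Gaussian variables, independent of the entries. Let $\Fc_k$ be generated by $G_l$ and $(\zeta_{il})_{i\le n}$ for $l\le k$.

\begin{Definition}
An online signing is an $(\Fc_k)$-adapted sequence $\eps=(\eps_k)_{k\le m}$ with values in $\{-1,1\}$. Its state process is $Y_t=(Y^i_t)_{i\le n}=\sum_{k\le nt}\eps_kA_k$, $t\in[0,T]$. We set $D_n=\inf_\eps\E|Y_T|_\infty$.
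\end{Definition}

The variables $G_k$, and the $\zeta_{ik}$ for which $\sigma_{ik}=0$, are independent of the matrix. By conditioning on them, we see that $D_n$ is also the optimum over signings that use the columns only.

\subsection{The control problem}

Let $(W^u)_{u\in U}$ be independent Brownian motions. Following \cite{DFKP}, a policy is a Borel map $\alpha:U\times[0,T]\times C([0,T])\to\R$, and it defines the controls $\alpha^u_t=\alpha(u,t,W^u_{\cdot\wedge t})$. For a horizon $S\in(0,T]$ and a budget $c>0$, let $\Ac(S,c)$ be the set of policies such that
\begin{equation}\label{budget}
\int_U\E|\alpha_t^u|^2\,\lambda(\d u)\le c^2\qquad\text{for a.e. }t\le S .
\end{equation}
Then \eqref{introX} defines $X^u$ for $\lambda$-a.e.\ $u$. The cost and the value are
\begin{gather*}
J(S,\alpha)=\inf\big\{\kappa\ge0:\ \P_{X^u_S}([-\kappa,\kappa])=1\ \text{ for $\lambda$-a.e. }u\big\},\\
V(S,c)=\inf_{\alpha\in\Ac(S,c)}J(S,\alpha),\qquad V=V(T,c_*).
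\end{gather*}

\begin{Remark}
The constraint involves only the collection $(\P_{\alpha^u_t})_u$, and the cost only the collection $(\P_{X^u_S})_u$. These are measurable in $u$, because they can be computed with a single Brownian motion, as in \cite[Appendix A]{DFKP}. The hard constraint and the discontinuous cost are outside the assumptions of \cite{DFKP}, so we prove directly the properties that we need.
\end{Remark}

\section{Law invariance and stability of the value}\label{seclaw}

\subsection{Law invariance}

\begin{Definition}
A realization with horizon $S$ and budget $c$ consists of a filtered probability space, a label $\bu$ with law $\lambda$ that is measurable at time $0$, a Brownian motion $W$ for the filtration, and a progressive process $\alpha$ with $\|\alpha_t\|_{L^2}\le c$ for a.e.\ $t\le S$. We then write
\[
M_t=\int_0^t\sigma(\bu,s)\,\d W_s,\qquad X_t=\int_0^t\sigma(\bu,s)\alpha_s\,\d s+M_t .
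\]
It is canonical if the space is $U\times C([0,T])$, with the product of $\lambda$ and the Wiener measure, and $\alpha_t$ is a Borel function of $(\bu,t,W_{\cdot\wedge t})$.
\end{Definition}

\begin{Proposition}[Law invariance]\label{proplaw}
$V(S,c)$ is the infimum of $\|X_S\|_{L^\infty}$ over all realizations with horizon $S$ and budget $c$. The infimum can be restricted to canonical realizations.
\end{Proposition}

\begin{proof}
Policies and canonical controls are given by the same Borel maps. For such a map, the conditional law of $(\alpha_t,X_S)$ given $\bu=u$ is the law of $(\alpha^u_t,X^u_S)$. So the two formulations have the same budget and the same cost.

Now take any realization. Let $\hat\alpha$ be the conditional expectation of $\alpha$, under $\d t\otimes\P$, given $(t,\bu,W_{\cdot\wedge t})$. It is a Borel function of these variables. The increments of $W$ after $t$ are independent of the past, so $\hat\alpha_t=\E[\alpha_t\,|\,\bu,W]$ for a.e.\ $t$. Hence $\hat\alpha$ has budget $c$, and its state is $\hat X_S=\E[X_S\,|\,\bu,W]$. In particular $\|\hat X_S\|_{L^\infty}\le\|X_S\|_{L^\infty}$.
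\end{proof}

\subsection{Stability}

\begin{Lemma}\label{lemconf}
Let $e:U\times(0,T]\to\R$ be bounded and Borel, and let $r>0$. On the canonical space there is a progressive process $\gamma$ such that $\E[\gamma_t^2\,|\,\bu]\le(\pi/2r)^2$ for a.e.\ $t$, and
\[
\Big|\int_0^Te(\bu,t)^2\gamma_t\,\d t+\int_0^Te(\bu,t)\,\d W_t\Big|\le r\qquad\text{a.s.}
\]
\end{Lemma}

\begin{proof}
Let $\nu=\pi/2r$. The diffusion with generator $\frac12\partial_x^2-\nu\tan(\nu x)\partial_x$ is Brownian motion conditioned to stay in $(-r,r)$, and it never reaches $\pm r$. Its invariant density is $\cos^2(\nu x)/r$, under which $\tan^2(\nu x)$ has mean one. Enlarge the space by an independent variable $Z_0$ with this density, and solve
\[
\d Z_t=-e(\bu,t)^2\,\nu\tan(\nu Z_t)\,\d t+e(\bu,t)\,\d W_t .
\]
Given $\bu$, the process $Z$ is a deterministic time change of the stationary diffusion. So $|Z_t|<r$ and $\E[\tan^2(\nu Z_t)\,|\,\bu]=1$. Let $\gamma$ be the projection of $-\nu\tan(\nu Z)$, as in the proof of Proposition \ref{proplaw}. Since $\E Z_0=0$, the sum of the two integrals equals $\E[Z_T\,|\,\bu,W]$.
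\end{proof}

\begin{Remark}
Taking $e=\sigma$ and $\alpha=\sigma\gamma$ gives
\begin{equation}\label{finite}
V(T,c)\le\frac{\pi}{2c}\ \sup_{t\le T}\Big(\int_U\sigma(u,t)^2\,\lambda(\d u)\Big)^{1/2}<\infty .
\end{equation}
For $\sigma\equiv1$ and $c=c_*$ this is the bound $(\pi/2)^{3/2}$ of \cite{FJLN}. In general it shows that a small class of rows with large variance is cheap, because the budget can be concentrated on it.
\end{Remark}

\begin{Proposition}\label{propslack}
Let $\kappa>V$. There exist $c<c_*$ and $\delta_0\in(0,T-T_*)$ such that $V(T-\delta,c)<\kappa$ for all $\delta\in(0,\delta_0)$.
\end{Proposition}

\begin{proof}
On the canonical space $X_T$ is an affine function of $\alpha$, so $c\mapsto V(T,c)$ is convex. By \eqref{finite} it is finite on $(0,\infty)$, hence continuous. We can therefore choose $c_1<c_*$, $r>0$ and a canonical control $\alpha$ with budget $c_1$ such that $\|X_T\|_{L^\infty}+r<\kappa$.

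Let $q=1-\delta/(T-T_*)$. Define $h:[0,T]\to[0,T-\delta]$ by $h(s)=s$ for $s\le T_*$ and $h(s)=T_*+q(s-T_*)$ for $s>T_*$. The formula $W'_{h(s)}=\int_0^s\sqrt{h'}\,\d W$ defines a Brownian motion $W'$ for the time-changed filtration. Put
\[
e(u,s)=\sqrt{h'(s)}\,\sigma(u,h(s))-\sigma(u,s).
\]
This function vanishes for $s\le T_*$ and tends to zero uniformly as $\delta\to0$. Take $\gamma$ from Lemma \ref{lemconf}. Set $\alpha'_s=\alpha_s$ for $s\le T_*$, and
\[
\alpha'_{h(s)}=\frac{\sigma(\bu,s)\alpha_s+e(\bu,s)^2\gamma_s}{q\,\sigma(\bu,h(s))}\qquad\text{for }s>T_* .
\]
By a change of variables, the state of the realization $(\bu,W',\alpha')$ satisfies
\[
X'_{T-\delta}=X_T+\int_0^Te^2\gamma\,\d s+\int_0^Te\,\d W ,
\]
so $\|X'_{T-\delta}\|_{L^\infty}<\kappa$. Since $\sigma\ge\smin$ on the last interval, the budget of $\alpha'$ is at most $c_1+o(1)$ as $\delta\to0$. By Proposition \ref{proplaw}, any $c\in(c_1,c_*)$ has the required property.
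\end{proof}

We call a canonical control on $[0,S]$ \emph{simple} if, for some $0=s_0<\dots<s_N=S$ and some bounded continuous functions $F_j$ on $U\times\R^j$,
\begin{equation}\label{simple}
\alpha_t=F_j(\bu,W_{s_1},\dots,W_{s_j}),\qquad t\in(s_j,s_{j+1}].
\end{equation}

\begin{Lemma}\label{lemsimple}
Let $V(S,c)<\kappa$, $c'>c$ and $\eta>0$. There is a simple control with $\|\alpha_t\|_{L^2}<c'$ for all $t$ and $\E\big[(|X_S|-\kappa)_+^2\big]<\eta^2$.
\end{Lemma}

\begin{proof}
Start from a canonical control with budget $c$ and $|X_S|\le\kappa$. On each interval of a uniform grid, replace it by its average over the preceding interval, and by zero on the first one. This preserves the budget. The new controls converge to the original one in $L^2(\d t\otimes\P)$ as the mesh tends to zero. Next approximate each of their finitely many values in $L^2$ by a bounded continuous function of $\bu$ and of finitely many earlier values of $W$, and refine the grid to include these times. The claim follows because $\alpha\mapsto X_S$ is continuous from $L^2(\d t\otimes\P)$ to $L^2$.
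\end{proof}

\section{The behavior of a typical row}\label{secrow}

This section uses no moment of $\zeta$ beyond the second.

\subsection{The drift of a signing}

For an online signing, define
\[
a_i(k)=\sqrt n\;\E[\eps_k\zeta_{ik}\,|\,\Fc_{k-1}],\qquad
\Delta^i_k=\frac{\eps_k\zeta_{ik}}{\sqrt n}-\frac{a_i(k)}n ,
\]
and
\[
\Gamma^i_t=\frac1n\sum_{k\le nt}a_i(k),\qquad W^i_t=\sum_{k\le nt}\Delta^i_k,\qquad M^i_t=\sum_{k\le nt}\sigma_{ik}\Delta^i_k .
\]
The Doob decomposition of row $i$ is then
\begin{equation}\label{doob}
Y^i_t=\frac1n\sum_{k\le nt}\sigma_{ik}a_i(k)+M^i_t .
\end{equation}

For $x\in\R^n$ let $\Sigma_x=n^{-1/2}\sum_ix_i\zeta_{i1}$. For every $K$,
\begin{equation}\label{clt}
\omega_n(K):=\sup_{|x|_\infty\le K}\ \sup_{\mathrm{Lip}(f)\le1}\big|\E f(\Sigma_x)-\E f(\|x\|_nG)\big|\longrightarrow0 .
\end{equation}
Indeed, along any sequence of such $x$ for which $\|x\|_n$ converges, Lindeberg's theorem gives convergence in law. The bounded second moments upgrade it to convergence in the $1$-Wasserstein distance.

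\begin{Lemma}\label{lemdrift}
Almost surely, for all $k$, all $K$ and all $x\in[-K,K]^n$,
\[
\|a(k)\|_n\le1,\qquad \frac1n\sum_ix_ia_i(k)\le c_*\|x\|_n+\omega_n(K).
\]
\end{Lemma}

\begin{proof}
Given $\Fc_{k-1}$, the variables $(\zeta_{ik})_i$ are orthonormal and $\eps_k^2=1$. So the first bound is Bessel's inequality. The left side of the second equals $\E[\eps_kn^{-1/2}\sum_ix_i\zeta_{ik}\,|\,\Fc_{k-1}]\le\E|\Sigma_x|$, and we apply \eqref{clt}. By continuity, the exceptional null set can be chosen independently of $x$.
\end{proof}

\subsection{Limit points and the lower bound}

Let $I$ be uniform on $\{1,\dots,n\}$ and independent of everything else.

\begin{Proposition}\label{proprow}
Along a sequence of values of $n$, let us be given online signings and events $E_n\in\Fc_m$ with $\inf_n\P(E_n)>0$. There are a subsequence and a realization with horizon $T$ and budget $c_*$ such that, for every $t\le T$, the law of $(u_I,W^I,M^I_t,Y^I_t)$ under $\P(\,\cdot\,|E_n)$ converges weakly to the law of $(\bu,W,M_t,X_t)$.
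\end{Proposition}

The proof is given in Appendix \ref{approw}. The freedom to condition on $E_n$ has two consequences.

\begin{Corollary}\label{corlln}
For any sequence of online signings, any $0<s_1<\dots<s_N\le T$ and any bounded continuous $H$ on $U\times\R^{N+1}$,
\[
\frac1n\sum_iH(u_i,W^i_{s_1},\dots,W^i_{s_N},M^i_{s_N})\longrightarrow\E H(\bu,W_{s_1},\dots,W_{s_N},M_{s_N})\quad\text{in probability.}
\]
\end{Corollary}

\begin{proof}
The right side is the same in all realizations, since $W$ is independent of $\bu$. If the claim fails then, possibly after changing the sign of $H$, there is $\eta>0$ such that the left side exceeds the right side by $\eta$ on events whose probability is bounded below along a subsequence. Conditioning on these events contradicts Proposition \ref{proprow}.
\end{proof}

\begin{Theorem}\label{thmlower}
For every $\kappa<V$, we have $\sup_\eps\P(|Y_T|_\infty\le\kappa)\to0$. Consequently
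\begin{equation}\label{lowerL1}
\sup_\eps\E\big[(V-|Y_T|_\infty)_+\big]\to0\qquad\text{and}\qquad\liminf_nD_n\ge V .
\end{equation}
\end{Theorem}

\begin{proof}
Otherwise, apply Proposition \ref{proprow} with $E_n=\{|Y_T|_\infty\le\kappa\}$. On $E_n$ we have $|Y^I_T|\le\kappa$, so the limit realization satisfies $|X_T|\le\kappa$. Proposition \ref{proplaw} then gives $V\le\kappa$, a contradiction.
\end{proof}

\section{Construction of the signs}\label{secsigns}

The signing has two phases. The first imitates a simple control and puts the state near the cube $[-\kappa,\kappa]^n$, up to a small error in the norm $\|\cdot\|_n$. The second is short. It cancels this error, together with the large entries that arrive meanwhile.

\subsection{Steering the collection of rows}

\begin{Proposition}\label{propsteer}
Suppose $\theta<\infty$. Let $\kappa>V$, take $\delta_0$ from Proposition \ref{propslack}, and let $\delta\in(0,\delta_0)$, $S=T-\delta$ and $\eta>0$. There are online signings such that $Y_S=y^0+y^1$, where $y^0$ and $y^1$ are $\Fc_{\lfloor nS\rfloor}$-measurable and
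\[
\limsup_n\E|y^0|_\infty\le\kappa,\qquad |y^1|\le\eta\sqrt n\quad\text{a.s.}
\]
\end{Proposition}

\begin{proof}
By Proposition \ref{propslack} and Lemma \ref{lemsimple}, there are $c'<c_*$ and a simple control \eqref{simple} with $\|\alpha_t\|_{L^2}<c'$ and $\E f(X_S)<\eta^2$, where $f(y)=(|y|-\kappa)_+^2$. Let $K$ bound all the $|F_j|$.

\medskip\noindent\emph{Step 1: the rule and its drift.}
At a step $k$ with $k/n\in(s_j,s_{j+1}]$, put $x_i=F_j(u_i,W^i_{s_1},\dots,W^i_{s_j})$. This is known at time $k-1$. If $\|x\|_n>c'$, replace $x$ by $0$. Let $\varsigma^2=c_*^2-\|x\|_n^2$ and choose
\[
\eps_k=\sgn(\Sigma+\varsigma G_k),\qquad \Sigma=n^{-1/2}\sum_ix_i\zeta_{ik}.
\]
The signs after time $S$ play no role in this proof, and we set them equal to one.

Let $\psi(y)=\E\sgn(y+\varsigma G)$, so that $\psi'$ is twice the density of $\varsigma G$. Since $\varsigma^2\ge c_*^2-c'^2$, the derivatives $\psi'$ and $\psi''$ are bounded by a constant. Write $\Sigma=\Sigma^{(i)}+x_i\zeta_{ik}/\sqrt n$ and take expectations given $\Fc_{k-1}$. The variable $\zeta_{ik}$ is centered and independent of $\Sigma^{(i)}$, so
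\[
a_i(k)=\sqrt n\;\E\big[\zeta_{ik}\big(\psi(\Sigma)-\psi(\Sigma^{(i)})\big)\big]
=x_i\,\E\psi'(\Sigma^{(i)})+O\Big(\E\big[\zeta^2\min(1,|\zeta|/\sqrt n)\big]\Big).
\]
The error term tends to zero. By \eqref{clt},
\[
\E\psi'(\Sigma^{(i)})=\E\psi'(\|x\|_nG)+o(1)=\frac{2}{\sqrt{2\pi}\,c_*}+o(1)=1+o(1).
\]
Thus $a_i(k)=x_i+o(1)$, with a deterministic error that is uniform in $i$ and $k$. In particular $|a_i(k)|\le K+1$ for large $n$.

\medskip\noindent\emph{Step 2: a fourth moment bound.}
Write $Y_S=Y^\flat+Y^\sharp$, where $Y^\flat_i=\sum_{k\le nS}\eps_kA_{ik}\one_{\{|\zeta_{ik}|\le n\}}$. Since $\theta<\infty$,
\[
\P(|\zeta|>n)\le Cn^{-3},\qquad \E[|\zeta|;|\zeta|>n]\le Cn^{-2},\qquad \E[\zeta^4;|\zeta|\le n]\le Cn .
\]
Summing over all entries gives $\P(Y^\sharp\ne0)\le C/n$ and $\E|Y^\sharp|_\infty\le C/\sqrt n$. By these bounds and Step 1, each summand of $Y^\flat_i$ has conditional mean, conditional variance and fourth moment $O(1/n)$. Inequality \eqref{ros} therefore gives
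\begin{equation}\label{fourth}
\E|Y^\flat_i|^4\le C\qquad\text{for all }i .
\end{equation}

\medskip\noindent\emph{Step 3: the empirical error.}
Apply Corollary \ref{corlln} to the functions $F_j^2$. With probability tending to one, $x$ is never replaced by $0$, and $Y^\sharp=0$. On this event \eqref{doob} and Step 1 give, uniformly in $i$,
\[
Y^\flat_i=\sum_jF_j(u_i,W^i_{s_1},\dots,W^i_{s_j})\int_{s_j}^{s_{j+1}}\sigma(u_i,s)\,\d s+M^i_S+o(1).
\]
For each $b>0$ the function $f\wedge b$ is bounded and Lipschitz. By Corollary \ref{corlln}, $\frac1n\sum_if(Y^\flat_i)\wedge b$ converges in probability to $\E[f(X_S)\wedge b]\le\E f(X_S)<\eta^2$. By \eqref{fourth}, the remainder $\frac1n\sum_i(f(Y^\flat_i)-b)_+$ has mean at most $C/b$. Letting $b\to\infty$, we obtain
\begin{equation}\label{good}
\P\big(|Y^\flat-\Pi_\kappa Y^\flat|\le\eta\sqrt n\big)\longrightarrow1 .
\end{equation}

\medskip\noindent\emph{Step 4: the decomposition.}
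Let $L$ be the smallest $l\ge\kappa$ such that $|Y^\flat-\Pi_lY^\flat|\le\eta\sqrt n$. By \eqref{good}, $\P(L=\kappa)\to1$. Since $(|y|-l)_+\le y^2/l$, we also have
\[
L^2\le\kappa^2+\frac1{\eta^2n}\sum_i|Y^\flat_i|^4 .
\]
So $L$ is bounded in $L^2$ by \eqref{fourth}, and $\E L\to\kappa$. We take $y^0=\Pi_LY^\flat+Y^\sharp$ and $y^1=Y^\flat-\Pi_LY^\flat$.
\end{proof}

\subsection{Tracking one target for each row}

The next lemma shows that, with truncated entries, every row can follow its own path. Only the Euclidean norm of the vector of velocities is restricted, so a few rows may move much faster than the others.

\begin{Lemma}\label{lemtrack}
Let $\mu>0$. There are $C$ and $n_0$, depending only on $\mu$ and $\smax$, with the following property. Let $n\ge n_0$, $r>0$ and $k_0<m$. For $k_0<k\le m$, let $\tilde A_k$ be $\Fc_k$-measurable and independent of $\Fc_{k-1}$, with independent centered coordinates such that
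\[
\E\tilde A_{ik}^2\le\smax^2/n,\qquad \E|\tilde A_{ik}|\ge\mu/\sqrt n,\qquad |\tilde A_{ik}|\le rn^{-1/11}.
\]
Suppose that before step $k$ we are given an $\Fc_{k-1}$-measurable vector $v_k$ with $|v_k|\le\mu/(9\sqrt n)$, which may depend on the earlier signs. Then the signs can be chosen online so that
\[
\E\Big|\sum_{k_0<k\le m}(\eps_k\tilde A_k+v_k)\Big|_\infty\le r+C\,\frac{m-k_0}n\,\big(r^{-1}+r^{-3}\big).
\]
\end{Lemma}

\begin{proof}
Let $\phi(z)=(1-z^2)^{-12}-1$ on $(-1,1)$, and write $\ell=1-z^2$. Then $\phi''\le C\ell^{-14}$, and
\begin{equation}\label{phi}
\ell^{-14}\le C\big(1+|\phi'|\sqrt\phi\big).
\end{equation}
Indeed, the left side is bounded for $|z|\le1/2$. For $|z|\ge1/2$ we have $|\phi'|\ge12\ell^{-13}$ and $\phi\ge\ell^{-2}/C$.

We maintain a vector $z\in(-1,1)^n$, initially zero, such that $\Phi(z):=\sum_i\phi(z_i)\le\vartheta n$. The number $\vartheta\in(0,1]$ is chosen below. At step $k$ we put $g=(\phi'(z_i))_i$ and
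\[
\eps_k=-\sgn(g\cdot\tilde A_k),\qquad h=(\eps_k\tilde A_k+v_k)/r .
\]
We replace $z$ by $z+h$. If $\Phi(z+h)>\vartheta n$, we then reset $z$ to zero.

Before the step, $\ell_i:=1-z_i^2\ge(n+1)^{-1/12}$. The hypotheses imply $\mu/\sqrt n\le rn^{-1/11}$, so $|h_i|\le2n^{-1/11}\le\ell_i/4$ for $n\ge n_0$. Hence $1-y^2\ge\ell_i/4$ for all $y$ between $z_i$ and $z_i+h_i$. In particular $z+h\in(-1,1)^n$, and Taylor's formula gives
\[
\Phi(z+h)-\Phi(z)\le\frac1r\big(-|g\cdot\tilde A_k|+g\cdot v_k\big)+C\sum_i\ell_i^{-14}h_i^2 .
\]
Take expectations given $\Fc_{k-1}$. By \eqref{khin}, $\E|g\cdot\tilde A_k|\ge\frac\mu3\|g\|_n$, while $g\cdot v_k\le\frac\mu9\|g\|_n$. Moreover $\E h_i^2\le C/(nr^2)$. By \eqref{phi} and the Cauchy--Schwarz inequality, $\frac1n\sum_i\ell_i^{-14}\le C(1+\sqrt\vartheta\,\|g\|_n)$. Thus, for some $C_1=C_1(\mu,\smax)$,
\[
\E[\Phi(z+h)-\Phi(z)\,|\,\Fc_{k-1}]\le-\frac{2\mu}{9r}\|g\|_n+\frac{C_1}{r^2}\big(1+\sqrt\vartheta\,\|g\|_n\big).
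\]
With $\vartheta=\min\{1,(2\mu r/9C_1)^2\}$, the right side is at most $C_1/r^2$.

Let $N$ be the number of resets. Each lowers $\Phi$ by more than $\vartheta n$, and $\Phi\ge0$. Hence $\vartheta n\,\E N\le C_1(m-k_0)/r^2$. The sum in the statement equals $r$ times the sum of the final value of $z$ and of the $N$ discarded values. Its sup norm is therefore at most $r(1+N)$, and the bound follows from $1/\vartheta\le1+C/r^2$.
\end{proof}

\subsection{The queue of large entries}

From now on $\mu=\smin\,\E|\zeta|/2$.

\begin{Proposition}\label{propqueue}
Suppose that $\P(|\zeta|>t)\le\Theta t^{-p}$ for all large $t$, where $p\in(2,3]$ and $\Theta>0$. Set $\rho_n=n^{1/(p-1)-1/2}$. Fix $r_0>0$ and $S\in[0,T)$ such that $\sigma\ge\smin$ on $U\times(S,T]$, and put $r=r_0\rho_n$. Let $y$ be $\Fc_{\lfloor nS\rfloor}$-measurable, with
\[
|y|\le\mu(T-S)\sqrt n/36 .
\]
Then the signs $\eps_k$, $k>nS$, can be chosen online so that, as $n\to\infty$,
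\[
\E|y+Y_T-Y_S|_\infty\le r+C(T-S)\big(r^{-1}+r^{-3}\big)+\big(C\Theta^{1/(p-1)}+o(1)\big)\rho_n ,
\]
where $C$ depends only on $p$, $\mu$ and $\smax$.
\end{Proposition}

\begin{proof}
Let $k_0=\lfloor nS\rfloor$. All sums over $k$ run over $k_0<k\le m$, and $n$ is large enough that $n(T-S)/2\le m-k_0\le2n(T-S)$. Put
\[
b_n=n^{1/(p-1)}=\rho_n\sqrt n,\qquad \beta=(72\,\smax\,\Theta/\mu)^{1/(p-1)},\qquad \tau=b_nn^{-1/10},\qquad \tau'=\beta b_n .
\]
Note that $b_n^{1-p}=1/n$, $b_n\ge\sqrt n$, and $\tau<\tau'$ for large $n$. For large $t$,
\begin{equation}\label{tails}
\E[|\zeta|;|\zeta|>t]\le2\Theta t^{1-p},\qquad \E[\zeta^2;|\zeta|>t]\le\tfrac p{p-2}\,\Theta t^{2-p}.
\end{equation}
With $e_n=\E[\zeta;|\zeta|\le\tau]$, we split the entries as $A=\tilde A+A'+B$, where
\begin{gather*}
\tilde A_{ik}=\frac{\sigma_{ik}}{\sqrt n}\big(\zeta_{ik}\one_{\{|\zeta_{ik}|\le\tau\}}-e_n\big),\qquad
A'_{ik}=\frac{\sigma_{ik}}{\sqrt n}\big(\zeta_{ik}\one_{\{\tau<|\zeta_{ik}|\le\tau'\}}+e_n\big),\\
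B_{ik}=\frac{\sigma_{ik}}{\sqrt n}\,\zeta_{ik}\one_{\{|\zeta_{ik}|>\tau'\}}.
\end{gather*}

\noindent\emph{Step 1: the signs.}
Let $w=\mu/(18\sqrt n)$. Define the queue by $Q_{k_0}=0$ and
\[
Q_k=Q_{k-1}-v'_k+\eps_kB_k,\qquad v'_k=\min\{w,|Q_{k-1}|\}\,\frac{Q_{k-1}}{|Q_{k-1}|},
\]
with $v_k'=0$ if $Q_{k-1}=0$. The vector $v_k=y/(m-k_0)+v'_k$ is $\Fc_{k-1}$-measurable, and $|v_k|\le2w=\mu/(9\sqrt n)$. For large $n$ the columns $\tilde A_k$ satisfy the hypotheses of Lemma \ref{lemtrack}. Indeed $\tau\to\infty$, so $\E|\tilde A_{ik}|\ge\mu/\sqrt n$, and $|\tilde A_{ik}|\le2\smax\rho_nn^{-1/10}\le rn^{-1/11}$. We use the signs given by that lemma. Since $Q_m=\sum_k(\eps_kB_k-v'_k)$,
\begin{equation}\label{three}
y+Y_T-Y_S=\sum_k(\eps_k\tilde A_k+v_k)+\sum_k\eps_kA'_k+Q_m .
\end{equation}
The first term is bounded by Lemma \ref{lemtrack}.

\medskip\noindent\emph{Step 2: the intermediate entries.}
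Since $\zeta$ is centered, \eqref{tails} gives $|e_n|\le2\Theta n^{-4/5}$. So the terms $e_n$ contribute $O(n^{-3/10})$ to each row. Let $N_i$ be the number of $k$ with $|\zeta_{ik}|>\tau$. We have
\[
\P(|\zeta|>\tau)\le\Theta n^{-1}b_n^{-1}n^{p/10}\le\Theta n^{-6/5}.
\]
Bounding $N_1\one_{\{N_1\ge6\}}$ by the falling factorial of order six, we get
\[
\E\max_iN_i\le5+n\,\E[N_1;N_1\ge6]\le5+n\,(T\Theta n^{-1/5})^6=5+o(1).
\]
Therefore $\E|\sum_k\eps_kA'_k|_\infty\le(5\smax\beta+o(1))\rho_n$.

\medskip\noindent\emph{Step 3: the workload.}
The variables $\xi_k=\smax n^{-1/2}\big(\sum_i\zeta_{ik}^2\one_{\{|\zeta_{ik}|>\tau'\}}\big)^{1/2}$ are i.i.d., and $|B_k|\le\xi_k$. By \eqref{tails} and the choice of $\beta$,
\[
\E\xi_k\le\smax\sqrt n\;\E[|\zeta|;|\zeta|>\tau']\le\frac{2\smax\,\Theta\beta^{1-p}}{\sqrt n}=\frac w2,\qquad
\E\xi_k^2\le C\Theta\beta^{2-p}b_n^{2-p}\le\frac{C\beta\rho_n}{\sqrt n}.
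\]
Put $R_k=(|Q_k|-w)_+$. Then $|Q_{k-1}-v'_k|=R_{k-1}$, and so $R_k\le(R_{k-1}+\xi_k-w)_+$. Iterating from $R_{k_0}=0$ gives
\[
R_m\le\max_{0\le j\le m-k_0}\ \sum_{m-j<k\le m}(\xi_k-w).
\]
By Kingman's bound \eqref{king},
\[
\E|Q_m|_\infty\le w+\E R_m\le w+\E\xi_m^2/w\le w+C\beta\rho_n .
\]
Inserting the three estimates into \eqref{three} completes the proof.
\end{proof}

\section{The limit theorem}\label{secmain}

\subsection{An obstruction from the last columns}

\begin{Lemma}\label{lemobs}
Let $\Lambda=6\smax/\smin$, and let $s$ be an integer with $1\le s\le m-nT_*$. Every online signing satisfies
\[
\P\big(|Y_T|_\infty\ge\smax s/\sqrt n\big)\ge\tfrac13\min\big\{1,\ ns\,\P(|\zeta|>\Lambda s)\big\}.
\]
\end{Lemma}

\begin{proof}
Put $x=\smax s/\sqrt n$ and $q=\P(|\zeta|>\Lambda s)$. Condition on $\Fc_{m-s}$, and let $y=Y_{(m-s)/n}$. In any row, the sum of $|A_{ik}|$ over any fixed subset of the last $s$ columns has mean at most $x$. It is therefore at most $2x$ with probability at least $1/2$.

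If $|y_i|\ge3x$ for some $i$, it follows that $|Y^i_T|\ge x$ with conditional probability at least $1/2$.

Suppose instead that $|y|_\infty<3x$. For $k>m-s$, let $E_{ik}$ be the event that $|\zeta_{ik}|>\Lambda s$ and that the other entries of row $i$ in the last $s$ columns have absolute values summing to at most $2x$. It has probability at least $q/2$. On $E_{ik}$ we have $|A_{ik}|>6x$, so $|Y^i_T|\ge x$ whatever the signs are. These events are disjoint within a row and independent across rows. Hence one of them occurs with probability at least $1-e^{-nsq/2}\ge\frac13\min\{1,nsq\}$.
\end{proof}

\subsection{The third moment threshold}

\begin{Theorem}\label{thmmain}
Let Assumption \ref{ass} hold, and let $\theta$ be given by \eqref{deftheta}. Then $\liminf_nD_n\ge V$, and
\begin{equation}\label{twosided}
C^{-1}\sqrt\theta\ \le\ \limsup_nD_n\ \le\ V+C\sqrt\theta ,
\end{equation}
where $C$ depends only on $\smin$, $\smax$ and $\E|\zeta|$. If $\theta>0$, then $\limsup_nD_n>V$.

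In particular, $D_n\to V$ if and only if $\theta=0$, and $(D_n)$ is bounded if and only if $\theta<\infty$.
\end{Theorem}

\begin{proof}
The first assertion is part of Theorem \ref{thmlower}.

\medskip\noindent\textbf{1.} \emph{Upper bound.}
We may assume $\theta<\infty$. Fix $\Theta>\theta$, $\kappa>V$ and $0<\delta<\min\{\delta_0,1\}$, and put $S=T-\delta$. Up to time $S$, use the signs of Proposition \ref{propsteer} with $\eta=\mu\delta/36$. After time $S$, use those of Proposition \ref{propqueue} with $p=3$, $y=y^1$ and $r_0=\delta^{1/4}$. Here $\rho_n=1$ and $Y_T=y^0+(y^1+Y_T-Y_S)$. Therefore
\[
\limsup_nD_n\le\kappa+C\delta^{1/4}+C\sqrt\Theta .
\]
Let $\delta\downarrow0$, then $\kappa\downarrow V$ and $\Theta\downarrow\theta$.

\medskip\noindent\textbf{2.} \emph{Lower bounds when $\theta>0$.}
Fix $0<\theta'<\theta$ and $K>0$. Choose $t_j\to\infty$ with $\P(|\zeta|>t_j)\ge\theta't_j^{-3}$. Put $s_j=\lfloor t_j/\Lambda\rfloor$ and $n_j=\lfloor(s_j/K)^2\rfloor$. Then $s_j\ge K\sqrt{n_j}$, $s_j=o(n_j)$, and $n_js_jt_j^{-3}\to K^{-2}\Lambda^{-3}$. Along $n=n_j$, Lemma \ref{lemobs} gives
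\begin{equation}\label{fail}
\liminf_j\ \inf_\eps\P\big(|Y_T|_\infty\ge\smax K\big)\ge\tfrac13\min\{1,\theta'K^{-2}\Lambda^{-3}\}>0 .
\end{equation}
Taking $K=(\theta'/\Lambda^3)^{1/2}$ and letting $\theta'\uparrow\theta$ proves the first inequality in \eqref{twosided}, including when $\theta=\infty$.

Next take $K=(V+1)/\smax$. For every signing,
\[
\E|Y_T|_\infty\ge V+\P(|Y_T|_\infty\ge V+1)-\E\big[(V-|Y_T|_\infty)_+\big].
\]
By \eqref{lowerL1} and \eqref{fail}, $\limsup_nD_n>V$.
\end{proof}

The same condition governs the online symmetric binary perceptron, where one maximizes the probability of meeting a given margin.

\begin{Corollary}
Let $P_n(\kappa)=\sup_\eps\P(|Y_T|_\infty\le\kappa)$. If $\kappa<V$, then $P_n(\kappa)\to0$. If $\kappa>V$, then $P_n(\kappa)\to1$ if and only if $\theta=0$.
\end{Corollary}

\begin{proof}
The first claim is Theorem \ref{thmlower}. If $\theta=0$, choose signings with $\E|Y_T|_\infty\to V$. By \eqref{lowerL1}, $|Y_T|_\infty\to V$ in $L^1$, so $P_n(\kappa)\to1$ for $\kappa>V$. If $\theta>0$, apply \eqref{fail} with $\smax K>\kappa$.
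\end{proof}

\subsection{Heavier tails}

\begin{Theorem}\label{thmheavy}
Let Assumption \ref{ass} hold, with $\sigma\ge\smin$ everywhere. Suppose that, for some $p\in(2,3)$, the quantity $t^p\,\P(|\zeta|>t)$ is bounded away from zero and infinity for large $t$. Then there is $C$ such that, for large $n$,
\[
C^{-1}\,n^{\frac1{p-1}-\frac12}\le D_n\le C\,n^{\frac1{p-1}-\frac12}.
\]
\end{Theorem}

\begin{proof}
For the upper bound, apply Proposition \ref{propqueue} with $S=0$, $y=0$ and $r_0=1$. For the lower bound, apply Lemma \ref{lemobs} with $s=\lfloor n^{1/(p-1)}\rfloor$. Then $s=o(n)$ because $p>2$, and $ns\,\P(|\zeta|>\Lambda s)$ is bounded away from zero.
\end{proof}

\begin{Remark}
When $t^3\P(|\zeta|>t)$ has a positive finite limit, we do not know whether $D_n$ converges. Likewise, Theorem \ref{thmheavy} gives only the order of magnitude. Exact limits in these cases would require solving a control problem for the large entries of the last columns.
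\end{Remark}

\appendix

\section{Proof of Proposition \ref{proprow}}\label{approw}

Write $\P_n=\P(\,\cdot\,|E_n)$. The densities $\d\P_n/\d\P$ are uniformly bounded, and $I$ remains uniform and independent of $\Fc_m$ under $\P_n$. Paths are regarded as elements of the Skorokhod space on $[0,T]$. Since $|a_i(k)|\le\sqrt n$,
\begin{equation}\label{incr}
|\Delta^i_k|\le(|\zeta_{ik}|+1)/\sqrt n .
\end{equation}

\noindent\emph{Step 1: tightness.}
Under $\P$, the process $W^I$ is a martingale for the filtration enlarged by $I$. It satisfies Lindeberg's condition by \eqref{incr}. Its conditional variances are $n^{-1}-n^{-2}a_I(k)^2$, and $\E\sum_kn^{-2}a_I(k)^2\le T/n$ by Lemma \ref{lemdrift}. By Lemma \ref{lemclassical}(iv), $W^I$ converges in law under $\P$ to a Brownian motion. Next, for $s<t$,
\[
|\Gamma^I_t-\Gamma^I_s|^2\le\Big(t-s+\frac1n\Big)\,\frac1n\sum_ka_I(k)^2 ,
\]
and $\frac1n\sum_ka_I(k)^2$ has mean at most $T$. So the laws of $(u_I,\Gamma^I,W^I)$ are tight, with limit points carried by continuous paths. The same holds under $\P_n$, because the densities are bounded. Let $(\bu,\Gamma,W)$ be a limit under $\P_n$ along a subsequence, endowed with the filtration that it generates. The law of $\bu$ is $\lambda$.

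\medskip\noindent\emph{Step 2: the budget.}
Fix $s<t$ and $K$. Put $\bar a_i=(\Gamma^i_t-\Gamma^i_s)/(t-s)$ and $x=\Pi_K\bar a$. Lemma \ref{lemdrift} holds for all $x$ at once, so we may apply it to this random vector. Summing over $ns<k\le nt$,
\[
\|x\|_n^2\le\frac1n\sum_ix_i\bar a_i\le(1+o(1))\big(c_*\|x\|_n+\omega_n(K)\big).
\]
Hence $\|x\|_n\le c_*+o(1)$, with a deterministic error. Take expectations of the square under $\P_n$, let $n\to\infty$, and then let $K\to\infty$. We find
\[
\|\Gamma_t-\Gamma_s\|_{L^2}\le c_*(t-s).
\]
A Lipschitz curve in a Hilbert space is the integral of its derivative. So $\Gamma_t=\int_0^t\alpha_s\,\d s$, with $\|\alpha_s\|_{L^2}\le c_*$ for a.e.\ $s$. We take for $\alpha$ the left derivative of $\Gamma$ where it exists, and zero elsewhere. This process is progressive.

\medskip\noindent\emph{Step 3: the Brownian motion.}
Fix $s<t$ and $g\in C_c^\infty(\R)$. Let $H$ be a bounded continuous function of $\bu$ and of finitely many values of $(\Gamma,W)$ at times at most $s$. Let $H_i$ be the same function evaluated on row $i$, and set
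\[
Z_n=\frac1n\sum_iH_i\Big(g(W^i_t)-g(W^i_s)-\frac1{2n}\sum_{ns<k\le nt}g''(W^i_{(k-1)/n})\Big).
\]
We claim that $\E|Z_n|\to0$ under $\P$. By Taylor's formula,
\[
Z_n=\frac1n\sum_{k,i}h_{ik}\Delta^i_k+\frac1n\sum_{k,i}h'_{ik}\Big((\Delta^i_k)^2-\frac1n\Big)+O\Big(\frac1n\sum_{k,i}\min\{|\Delta^i_k|^2,|\Delta^i_k|^3\}\Big),
\]
where $h_{ik}$ and $h'_{ik}$ are bounded and $\Fc_{k-1}$-measurable.

The first term is a martingale. Since $\eps_k^2=1$, the conditional variance of $\sum_ih_{ik}\Delta^i_k$ is at most $\frac1n\sum_ih_{ik}^2\le C$. So this term is $O(n^{-1/2})$ in $L^2$.

For the second term, Lemma \ref{lemdrift} gives
\[
\E\sum_i\Big|(\Delta^i_k)^2-\frac{\zeta_{ik}^2}n\Big|\le\E\sum_i\Big(\frac{2|\zeta_{ik}a_i(k)|}{n^{3/2}}+\frac{a_i(k)^2}{n^2}\Big)\le\frac3{\sqrt n}.
\]
It therefore suffices to consider $n^{-2}\sum_{k,i}h'_{ik}(\zeta_{ik}^2-1)$. Split $\zeta^2-1$ into a bounded centered part and a part with arbitrarily small $L^1$ norm. The bounded part gives a sum of orthogonal terms, which is $O(1/n)$ in $L^2$. Thus the second term tends to zero in $L^1$.

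The third term tends to zero in $L^1$ by \eqref{incr} and dominated convergence. This proves the claim.

As the densities are bounded, $Z_n\to0$ in $L^1(\P_n)$ as well. Passing to the limit,
\[
\E\Big[H\Big(g(W_t)-g(W_s)-\frac12\int_s^tg''(W_r)\,\d r\Big)\Big]=0 .
\]
So $W$ is a Brownian motion for the filtration of $(\bu,\Gamma,W)$, and $(\bu,W,\alpha)$ is a realization with budget $c_*$.

\medskip\noindent\emph{Step 4: the states.}
Fix $t$, and take a partition $(s_j)$ of $[0,t]$ that contains every $T_j<t$. Put $\hat\sigma(u,s)=\sigma(u,s_{j+1})$ for $s\in(s_j,s_{j+1}]$. Then $\omega=\sup|\sigma-\hat\sigma|$ tends to zero with the mesh.

With $\hat\sigma$ in place of $\sigma$, the variables $M^I_t$ and $Y^I_t$ become continuous functions of $u_I$ and of finitely many values of $(\Gamma^I,W^I)$. So they converge jointly with $(u_I,W^I)$. By \eqref{doob} and Lemma \ref{lemdrift}, the replacement changes them by at most $\omega(T+\sqrt T)$ in $L^2(\P)$, and hence by at most $C\omega$ in $L^2(\P_n)$. The same bound holds for $M_t$ and $X_t$. Letting the mesh tend to zero completes the proof. \qed

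\section{Some auxiliary results}\label{appaux}

\begin{Lemma}\label{lemclassical}
\begin{enumerate}
\item[(i)] If $\chi_1,\dots,\chi_n$ are independent, integrable and centered, then
\begin{equation}\label{khin}
\E\Big|\sum_i\chi_i\Big|\ge\frac13\Big(\sum_i(\E|\chi_i|)^2\Big)^{1/2}.
\end{equation}
\item[(ii)] There is a universal constant $C$ such that martingale differences $\chi_k$ satisfy
\begin{equation}\label{ros}
\E\Big|\sum_k\chi_k\Big|^4\le C\,\E\Big[\Big(\sum_k\E[\chi_k^2\,|\,\Fc_{k-1}]\Big)^2\Big]+C\sum_k\E\chi_k^4 .
\end{equation}
\item[(iii)] If $\chi_1,\chi_2,\dots$ are i.i.d., with negative mean and finite variance, then
\begin{equation}\label{king}
\E\sup_{j\ge0}\sum_{k\le j}\chi_k\le\frac{\mathrm{Var}(\chi_1)}{2|\E\chi_1|}.
\end{equation}
\item[(iv)] Let $(\chi^n_k)$ be an array of martingale differences with $\sum_{k\le nT}\E[(\chi^n_k)^2;|\chi^n_k|>\eta]\to0$ for every $\eta>0$. Suppose that the sum of the conditional variances over $k\le nt$ tends to $t$ in probability, for every $t\le T$. Then $(\sum_{k\le nt}\chi^n_k)_{t\le T}$ converges in law to a Brownian motion.
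\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), symmetrization and Khintchine's inequality with the constant of \cite{Sza} give $\E|\sum_i\chi_i|\ge2^{-3/2}\,\E(\sum_i\chi_i^2)^{1/2}$. We conclude by Jensen's inequality for the Euclidean norm. Part (ii) is the Burkholder--Rosenthal inequality \cite{Bur}, part (iii) is due to Kingman \cite{Kin}, and part (iv) is the martingale functional central limit theorem \cite[Chapter VIII]{JS}.
\end{proof}

\end{document}
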